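\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\let\rel\mathbf
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Ess}{Ess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Reductions by functors with both adjoints]{Reductions between promise constraint satisfaction problems by functors with both adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when one finite promise constraint satisfaction problem reduces to another through gadget replacements and the functors with both adjoints studied by Dalmau, Krokhin, and Opr\v{s}al. Such a reduction exists if and only if every profinite minion with amalgamation that maps continuously to the polymorphisms of the (non-trivial) target also maps continuously to the polymorphisms of the source. Gadgets and functors defined by trees with at most two edges generate all these reductions. They also simulate every reduction by a primitive positive definition, whether or not it has a right adjoint.

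We also show that gadgets and connected Pultr functors preserve all permutation symmetries of polymorphisms. Consequently, no chain of them reduces 3-colouring to colouring $k$-colourable graphs with $k^3$ colours. For templates of bounded essential arity, symmetry is the only obstruction to proving NP-hardness by adjunction.
\end{abstract}

\maketitle

\section{Introduction}

Many questions of combinatorics and complexity theory ask for a homomorphism between two relational structures. Given finite structures $\rel A\to\rel B$, the \emph{promise constraint satisfaction problem} $\PCSP(\rel A,\rel B)$ is the task of separating the structures that map to $\rel A$ from those that do not even map to $\rel B$. The best-known example is approximate graph colouring, where $\rel A$ and $\rel B$ are cliques. The algebraic theory of these problems rests on a description of one class of reductions: \emph{gadget replacements} correspond to homomorphisms between minions of polymorphisms \cite{BBKO21}. Gadgets do not account for all known hardness results, so one would like to describe stronger reductions in the same way.

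\emph{Adjunction} is a source of such reductions. Gadget replacements are the left Pultr functors, and their right adjoints are the central Pultr functors, also called pp-constructions \cite{Pul70,FT15}. Some central Pultr functors $\Gamma$ have a right adjoint $\Omega$ of their own. Such a $\Gamma$ reduces $\PCSP(\rel A,\Omega(\rel B))$ to $\PCSP(\Gamma(\rel A),\rel B)$. Wrochna and \v{Z}ivn\'y \cite{WZ20,KOWZ23} used the arc graph in this way to strengthen a hardness result for approximate colouring that had been obtained from PCPs. Dalmau, Krokhin, and Opr\v{s}al \cite{DKO24}, extending work of Foniok and Tardif \cite{FT15}, constructed right adjoints for a large class of central Pultr functors, with a view to further reductions. They left open what these reductions can achieve.

We answer this question by an algebraic characterisation (Theorem~\ref{thm:main}). It uses minions with \emph{amalgamation}, in which any two elements with a common minor have a common extension over that minor. A reduction by adjunction exists exactly when every profinite minion with amalgamation that maps continuously to the polymorphisms of the target also maps continuously to those of the source. It is enough to test one such minion, which we construct from the target. The proof shows that the class of reductions is robust. Together with gadgets, it is generated by functors that keep the domain and use trees with at most two edges. At the same time, it contains all reductions by primitive positive definitions, although many of these have no right adjoint.

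Without the topology, the necessary condition holds for all \emph{connected} central Pultr functors, and so for every functor defined by trees (Section~\ref{sec:connected}). This limits the method unconditionally. Colouring 3-colourable graphs with any constant number of colours is now known to be NP-hard \cite{OAI26}, and the same has long been known for 2-colourable 3-uniform hypergraphs \cite{DRS05}. We show that neither result can be derived from the hardness of 3-colouring by gadgets and connected functors. For templates of bounded essential arity, whose hardness is usually proved with the PCP theorem or its combinatorial version \cite{BBKO21,BK22}, we determine exactly when adjunctions suffice (Section~\ref{sec:bounded}).

The closest earlier results are the characterisation of arc-consistency reductions by Dalmau and Opr\v{s}al \cite{DO23} and the minion-theoretic treatment of consistency reductions by Barto, Hadek, and Zhuk \cite{BHZ26}. They concern different classes of reductions. Amalgamation is known in coalgebra as preservation of weak pullbacks \cite{Rut00}, and our main examples of it are the building blocks of Joyal's analytic functors \cite{Joy86}. Minor conditions given by group actions were used to separate CSPs under gadget reductions by Meyer and Starke \cite{MS24}.

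\section{Preliminaries}

This section fixes terminology and states the known results that we use. We write $[n]=\{1,\dots,n\}$.

\subsection{Structures and promise templates}

Signatures are finite and relational. All structures are finite, except for the free structures defined below. Elements of a structure are its \emph{vertices}, and tuples in a relation $R$ are its \emph{$R$-edges}. Vertices and edges are together called \emph{nodes}. The \emph{incidence graph} is the bipartite multigraph on the nodes that joins an edge to each of its entries, once for each position. The words \emph{connected}, \emph{forest}, \emph{tree}, and \emph{girth} refer to this multigraph.

We write $\rel A\to\rel B$ if there is a homomorphism from $\rel A$ to $\rel B$, and $\rel A^X$ for the direct power with coordinates indexed by $X$. The $i$-th projection $R^{\rel A}\to A$ is denoted by $p_i$. We need the sparse incomparability lemma.

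\begin{theorem}[\cite{FV98}]\label{thm:sparse}
Let $\rel X$ and $\rel B$ be structures of the same signature, and let $g$ be an integer. There is a structure $\rel Y$ of girth greater than $g$ such that $\rel Y\to\rel X$, and $\rel Y\to\rel B$ implies $\rel X\to\rel B$.
\end{theorem}

A \emph{promise template} is a pair $(\rel A,\rel B)$ with $A\neq\emptyset$ and $\rel A\to\rel B$. It is \emph{non-trivial} if some structure does not map to $\rel B$. Equivalently, the \emph{loop}, which is the one-vertex structure with all relations non-empty, does not map to $\rel B$. A problem that has no-instances cannot reduce to a trivial template.

\subsection{Pultr functors as reductions}

A \emph{Pultr template} from a signature $\sigma$ to a signature $\tau$ consists of a $\sigma$-structure $\rel P$ and, for every $r$-ary symbol $R$ of $\tau$, a $\sigma$-structure $\rel Q_R$ with homomorphisms $\epsilon_1,\dots,\epsilon_r\colon\rel P\to\rel Q_R$. Its \emph{central Pultr functor} sends $\rel X$ to the structure $\Gamma(\rel X)$ with domain $\hom(\rel P,\rel X)$ and relations
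\[
 R^{\Gamma(\rel X)}=\{(q\epsilon_1,\dots,q\epsilon_r)\mid q\colon\rel Q_R\to\rel X\}.
\]
Its \emph{left Pultr functor} $\Lambda$ replaces vertices by copies of $\rel P$ and $R$-edges by copies of $\rel Q_R$, glued along the maps $\epsilon_i$. We have $\Lambda(\rel Y)\to\rel X$ if and only if $\rel Y\to\Gamma(\rel X)$ \cite{Pul70}.

\begin{definition}
A central Pultr functor is
\begin{itemize}
\item \emph{connected} if $\rel P$ and all $\rel Q_R$ are non-empty and connected;
\item \emph{guarded} if $\rel P$ is a tree with at most one edge, the structures $\rel Q_R$ being arbitrary;
\item \emph{elementary} if $\rel P$ is a single vertex without edges and each $\rel Q_R$ is a tree with at most two edges.
\end{itemize}
\end{definition}

Guarded functors include the arc graph. They also include all primitive positive definitions, which are the case where $\rel P$ has no edge.

\begin{theorem}[{\cite[Sections 5 and 6]{DKO24}}]\label{thm:dko}
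Let $\Gamma$ be a guarded functor all of whose structures $\rel Q_R$ are trees. For every structure $\rel B$, one can construct a finite structure $\Omega(\rel B)$ such that, for all $\rel X$, we have $\Gamma(\rel X)\to\rel B$ if and only if $\rel X\to\Omega(\rel B)$.
\end{theorem}

\begin{definition}
A functor $\Phi$ is a \emph{reduction} from $\PCSP(\rel A,\rel B)$ to $\PCSP(\rel A',\rel B')$ if, for every $\rel X$,
\[
 \rel X\to\rel A\ \Rightarrow\ \Phi(\rel X)\to\rel A'
 \qquad\text{and}\qquad
 \Phi(\rel X)\to\rel B'\ \Rightarrow\ \rel X\to\rel B.
\]
A \emph{chain} is a finite sequence of reductions in which the target of each is the source of the next. One problem \emph{reduces by adjunction} to another if they are joined by a chain of left Pultr functors and functors as in Theorem~\ref{thm:dko}.
\end{definition}

This definition also covers the remaining functors of \cite[Section 7]{DKO24}. Each of them is a composite $\Gamma_2\Gamma_1$ of two functors from Theorem~\ref{thm:dko}, where $\Gamma_1$ keeps the domain. A reduction by such a composite splits into a chain through the template $(\Gamma_1(\rel A),\Omega_2(\rel B'))$.

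\subsection{Minions and free structures}

A \emph{minion} $\N$ is a functor from non-empty finite sets to non-empty sets. The image of $f\in\N(X)$ under a map $\pi\colon X\to Y$ is the \emph{minor} $f^\pi\in\N(Y)$. The minor of $f$ in $\N([1])$ is its \emph{unary minor}. \emph{Homomorphisms} of minions are natural transformations.

The minion $\Pol(\rel A,\rel B)$ of \emph{polymorphisms} assigns to $X$ the set $\hom(\rel A^X,\rel B)$, with $f^\pi(a)=f(a\circ\pi)$. The \emph{minion of projections} is the identity functor. It has a homomorphism to every minion.

We call $\N$ \emph{profinite} if each $\N(X)$ is a compact Hausdorff space with a basis of clopen sets and all maps $f\mapsto f^\pi$ are continuous. Finite sets, such as the sets of polymorphisms of one arity, carry the discrete topology.

The \emph{free structure} $\rel F_\N(\rel A)$ has domain $\N(A)$. Its $R$-edges are the tuples $(f^{p_1},\dots,f^{p_r})$ with $f\in\N(R^{\rel A})$, and there are none if $R^{\rel A}=\emptyset$. The next two lemmas are standard \cite{BBKO21,KOWZ23}. We include the proofs to account for continuity and for empty relations.

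\begin{lemma}\label{lem:free}
There is a homomorphism $\xi\colon\N\to\Pol(\rel A,\rel B)$ if and only if there is a homomorphism $h\colon\rel F_\N(\rel A)\to\rel B$. If $\N$ is profinite, the same holds for continuous homomorphisms.
\end{lemma}

\begin{proof}
Given $\xi$, let $h(f)=\xi(f)(\mathrm{id}_A)$. For $f\in\N(R^{\rel A})$ we have $h(f^{p_i})=\xi(f)(p_i)$, and these values form an $R$-edge of $\rel B$.

Given $h$, let $\xi(f)(a)=h(f^a)$ for $f\in\N(X)$ and $a\in A^X$. This commutes with minors. Every $R$-edge of $\rel A^X$ has the form $(p_1c,\dots,p_rc)$ with $c\colon X\to R^{\rel A}$, and $\xi(f)$ sends it to the $h$-image of the edge given by $f^c$. Both constructions preserve continuity.
\end{proof}

\begin{lemma}\label{lem:gadget}
Let $\M'=\Pol(\rel A',\rel B')$. If a left Pultr functor reduces $\PCSP(\rel A,\rel B)$ to $\PCSP(\rel A',\rel B')$, then $\M'\to\Pol(\rel A,\rel B)$. The converse holds if $(\rel A',\rel B')$ is non-trivial.
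\end{lemma}

\begin{proof}
By adjunction, $\Lambda$ is a reduction exactly when its central functor satisfies $\rel A\to\Gamma(\rel A')$ and $\Gamma(\rel B')\to\rel B$. Since $\Gamma$ preserves direct powers, each $f\in\M'(X)$ then gives a polymorphism
\[
 \rel A^X\to\Gamma(\rel A')^X=\Gamma\bigl((\rel A')^X\bigr)\to\Gamma(\rel B')\to\rel B,
\]
and this assignment commutes with minors.

For the converse, let $\rel P=(\rel A')^A$, $\rel Q_R=(\rel A')^{R^{\rel A}}$, and $\epsilon_i(x)=x\circ p_i$. The projections give $\rel A\to\Gamma(\rel A')$. If $R^{\rel A}$ is empty, then $\rel Q_R$ is the loop, which does not map to $\rel B'$. Hence $\Gamma(\rel B')=\rel F_{\M'}(\rel A)$, and this maps to $\rel B$ by Lemma~\ref{lem:free}.
\end{proof}

\section{Minions with amalgamation}

An element of $\N(X)$ can be viewed as a relaxed choice of a point of $X$. The following property says that relaxed choices which agree on their overlap can be made jointly.

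\begin{definition}
Let $\pi\colon X\to Z$ and $\rho\colon Y\to Z$, and let $f\in\N(X)$ and $g\in\N(Y)$. An \emph{amalgam} of $f$ and $g$ over $(\pi,\rho)$ is an element of $\N(X\times_ZY)$ whose minors under the two projections are $f$ and $g$. Here
\[
 X\times_ZY=\{(x,y)\in X\times Y\mid\pi(x)=\rho(y)\},
\]
and there is no amalgam if this set is empty. The minion $\N$ has \emph{amalgamation} if an amalgam exists whenever $f^\pi=g^\rho$.
\end{definition}

\begin{example}\label{ex:groups}
Let $G$ be a group of permutations of a non-empty finite set $O$. Define $\N_G(X)$ to be the set of orbits $[a]=\{a\sigma\mid\sigma\in G\}$ of maps $a\colon O\to X$, with $[a]^\pi=[\pi a]$. If $[a]^\pi=[b]^\rho$, then $\pi a=\rho b\sigma$ for some $\sigma\in G$, and the orbit of $(a,b\sigma)$ is an amalgam. So $\N_G$ has amalgamation.

A minion $\M$ admits a homomorphism from $\N_G$ if and only if some $f\in\M(O)$ is \emph{$G$-invariant}, meaning that $f^\sigma=f$ for all $\sigma\in G$. Indeed, the image of $[\mathrm{id}_O]$ is invariant, and an invariant $f$ gives the homomorphism $[a]\mapsto f^a$.
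\end{example}

We apply amalgamation to partial solutions of an instance. Fix structures $\rel Y$ and $\rel A$ of the same signature. For a node $z$ of $\rel Y$, let $A_z=A$ if $z$ is a vertex and $A_z=R^{\rel A}$ if $z$ is an $R$-edge. For a set $U$ of nodes, let $H(U)$ consist of all $\lambda\in\prod_{z\in U}A_z$ such that $p_i(\lambda_t)=\lambda_v$ whenever $t,v\in U$ and $v$ is the $i$-th entry of $t$.

If $g\in\N(H(U))$ and $U'\subseteq U$, the \emph{restriction} of $g$ to $U'$ is its minor under the natural map $H(U)\to H(U')$. In particular, its restriction to $\emptyset$ is its unary minor.

\begin{lemma}\label{lem:glue}
Let $\N$ have amalgamation. Let $U_1,\dots,U_k$ be sets of nodes that contain $U_0$ and pairwise intersect in $U_0$. Assume that any two adjacent nodes of their union $U$ lie in a common $U_j$. If elements $g_j\in\N(H(U_j))$ have the same restriction to $U_0$, then some $g\in\N(H(U))$ restricts to all of them.
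\end{lemma}

\begin{proof}
The assumptions give
\[
 H(U_1\cup\dots\cup U_j)=H(U_1\cup\dots\cup U_{j-1})\times_{H(U_0)}H(U_j).
\]
Take amalgams successively for $j=2,\dots,k$.
\end{proof}

An \emph{assignment} on $\rel Y$ is a family of elements $f_z\in\N(A_z)$, one for each node. It is \emph{exact} if $f_t^{p_i}=f_v$ whenever $v$ is the $i$-th entry of $t$. Assignments pull back along homomorphisms of structures, and exact assignments remain exact. If $v$ occurs once in $t$, then $H(\{v,t\})$ can be identified with $A_t$. In an exact assignment, $f_t$ is then an element of $\N(H(\{v,t\}))$ that restricts to $f_v$.

\begin{lemma}\label{lem:forest}
Let $\N$ have amalgamation, and let $(f_z)$ be an exact assignment on a non-empty forest with node set $U$. If all $f_z$ have the same unary minor, then some $g\in\N(H(U))$ restricts to every $f_z$.
\end{lemma}

\begin{proof}
Order the nodes so that each has at most one earlier neighbour, and add them one at a time using Lemma~\ref{lem:glue}. If the new node $z$ has an earlier neighbour $z'$, attach $\{z,z'\}$ over $\{z'\}$. Otherwise attach $\{z\}$ over $\emptyset$.
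\end{proof}

\section{Prelude: Connected functors}\label{sec:connected}

We begin with a necessary condition that involves no topology. Its proof shows why amalgamation is relevant. A connected functor examines only connected pieces of bounded size. In an instance of large girth these pieces are trees, and along trees we can amalgamate.

\begin{theorem}\label{thm:connected}
Suppose that $\PCSP(\rel A,\rel B)$ reduces to $\PCSP(\rel A',\rel B')$ by a chain of left Pultr functors and connected central Pultr functors. Then every minion with amalgamation that has a homomorphism to $\Pol(\rel A',\rel B')$ has one to $\Pol(\rel A,\rel B)$.
\end{theorem}

Overlapping pieces have to be treated consistently, which the following lemma provides.

\begin{lemma}\label{lem:balls}
Let $\N$ have amalgamation, let $m\ge1$, and let $\rel Y$ be a structure of girth greater than $10m$ with an exact assignment. One can choose $g_U\in\N(H(U))$ for all non-empty connected sets $U$ of at most $m$ nodes so that $g_U$ restricts to $g_{U'}$ whenever $U'\subseteq U$.
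\end{lemma}

\begin{proof}
Let $D_s(z)$ be the ball of radius $s$ around $z$ in the incidence graph. For adjacent $z,z'$, let $D_s(zz')=D_s(z)\cup D_s(z')$. We construct elements
\[
 g_{z,s}\in\N(H(D_s(z))),\qquad g_{zz',s}=g_{z'z,s}\in\N(H(D_s(zz')))
\]
for $0\le s\le2m$. The element $g_{zz',s}$ will restrict to $g_{z,s}$, and $g_{z,s+1}$ will restrict to $g_{z,s}$ and to all $g_{zz',s}$. The girth ensures that the sets involved induce trees.

For $s=0$, use the exact assignment. Suppose that the elements of radius $s<2m$ have been chosen. If $z$ is isolated, let $g_{z,s+1}=g_{z,s}$. Otherwise $D_{s+1}(z)$ is the union of the sets $D_s(zz')$ over the neighbours $z'$ of $z$, and these sets pairwise intersect in $D_s(z)$. Lemma~\ref{lem:glue} gives $g_{z,s+1}$. Next, $D_{s+1}(z)\cap D_{s+1}(z')=D_s(zz')$, and both $g_{z,s+1}$ and $g_{z',s+1}$ restrict to $g_{zz',s}$. Lemma~\ref{lem:glue} gives $g_{zz',s+1}$.

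Following a shortest path, we see that $g_{z,2m}$ restricts to $g_{z',m}$ whenever the distance from $z$ to $z'$ is at most $m$. Define $g_U$ as the restriction of $g_{z,m}$ to $U$, for any $z\in U$. By the previous observation, this does not depend on $z$. For $U'\subseteq U$, choose $z\in U'$ to obtain the required compatibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
By Lemma~\ref{lem:gadget}, it suffices to consider one connected functor $\Gamma$. Fix $\alpha\colon\Gamma(\rel A)\to\rel A'$ and $\xi\colon\N\to\Pol(\rel A',\rel B')$. Let $m$ bound the number of nodes of $\rel P$ and of each $\rel Q_R$. By Lemma~\ref{lem:free} and compactness, we need to show that every finite substructure $\rel X$ of $\rel F_\N(\rel A)$ maps to $\rel B$.

The structure $\rel X$ has an exact assignment: assign each vertex to itself, and choose a witness for each edge. Take $\rel Y\to\rel X$ of girth greater than $10m$ from Theorem~\ref{thm:sparse}, pull back the assignment, and apply Lemma~\ref{lem:balls}.

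For a homomorphism $q$ from $\rel P$ or from some $\rel Q_R$ to $\rel Y$, let $U(q)$ be the image of the set of nodes. It is connected and has size at most $m$. Every $\lambda\in H(U(q))$ gives a homomorphism $\lambda q$ to $\rel A$. For $p\colon\rel P\to\rel Y$, define
\[
 c(p)=\xi(g_{U(p)})\bigl(\lambda\mapsto\alpha(\lambda p)\bigr)\in B'.
\]
Let $q\colon\rel Q_R\to\rel Y$. Since $g_{U(q)}$ restricts to $g_{U(q\epsilon_i)}$, we have
\[
 c(q\epsilon_i)=\xi(g_{U(q)})\bigl(\lambda\mapsto\alpha(\lambda q\epsilon_i)\bigr).
\]
For each $\lambda$, the tuple $(\alpha(\lambda q\epsilon_i))_i$ is an $R$-edge of $\rel A'$. Hence $(c(q\epsilon_i))_i$ is an $R$-edge of $\rel B'$. Thus $\Gamma(\rel Y)\to\rel B'$, which gives $\rel Y\to\rel B$ and then $\rel X\to\rel B$.
\end{proof}

Applying the theorem to Example~\ref{ex:groups} gives a concrete invariant.

\begin{corollary}\label{cor:groups}
Assume the hypothesis of Theorem~\ref{thm:connected}, and let $G$ be a finite permutation group. If $(\rel A',\rel B')$ has a $G$-invariant polymorphism, then so does $(\rel A,\rel B)$.
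\end{corollary}

\subsection{Example: Approximate colouring}

Let $\rel H^r_c$ be the structure on $[c]$ whose only relation consists of all non-constant $r$-tuples. Thus $\rel H^2_c$ is the clique $\rel K_c$. By \emph{3-colouring} we mean $\PCSP(\rel K_3,\rel K_3)$. Every polymorphism of this template depends on exactly one coordinate \cite{GL74}. So if it is $G$-invariant, then $G$ has a common fixed point.

\begin{theorem}\label{thm:colouring}
Let $\rel A$ be a non-empty structure with a single relation, of arity $r\ge2$ and without constant tuples. Let $c\ge|A|^{2^r-1}$ and $c'\ge2$. No chain of left Pultr functors and connected central Pultr functors reduces 3-colouring or $\PCSP(\rel H^{r+1}_2,\rel H^{r+1}_{c'})$ to $\PCSP(\rel A,\rel H^r_c)$.
\end{theorem}

\begin{proof}
Let $G=\mathbb F_2^r$, and let $L$ be the set of non-zero linear maps $G\to\mathbb F_2$. The group $G$ acts on $O=L\times\mathbb F_2$ by $\sigma(\phi,b)=(\phi,b+\phi(\sigma))$, with no common fixed point.

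Choose a representative of each $G$-orbit in $A^O$, and let $x^*$ be the representative of the orbit of $x$. The function
\[
 f(x)=\bigl(x^*(\phi,0)\bigr)_{\phi\in L}
\]
is $G$-invariant and takes at most $c$ values. Let $(x_1,\dots,x_r)$ be an edge of $\rel A^O$, and write $x_i^*=x_i\sigma_i$. The differences $\sigma_i-\sigma_1$ span a proper subspace of $G$, so some $\phi\in L$ takes the same value $b$ on all $\sigma_i$. The $\phi$-coordinates of $f(x_1),\dots,f(x_r)$ are then $x_1(\phi,b),\dots,x_r(\phi,b)$. They form an edge of $\rel A$, so they are not all equal. Hence $f$ is a polymorphism of $(\rel A,\rel H^r_c)$.

By Corollary~\ref{cor:groups}, it remains to show that neither source has a $G$-invariant polymorphism. For 3-colouring this was noted above. For the other source, let $x(\phi,b)=b$, and let $\sigma_0,\dots,\sigma_r$ be zero together with a basis of $G$. No $\phi\in L$ is constant on these elements, so $(x\sigma_0,\dots,x\sigma_r)$ is an edge of $(\rel H^{r+1}_2)^O$. Every $G$-invariant function is constant on this edge.
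\end{proof}

In particular, such chains do not reach $\PCSP(\rel K_k,\rel K_{k^3})$ or $\PCSP(\rel H^3_2,\rel H^3_{128})$ from 3-colouring. Gadgets do reduce approximate colouring of 3-uniform hypergraphs to $\PCSP(\rel K_3,\rel K_5)$ \cite{BBKO21}. The theorem shows that connected functors cannot extend this reduction to $\PCSP(\rel K_3,\rel K_{27})$. For $r=2$, the function $f$ satisfies the six-variable identities of Ol\v{s}\'ak, which are the obstruction to gadget reductions used in \cite{BBKO21}.

\section{A characterisation of reductions by adjunction}

For guarded functors, we now turn the necessary condition into an equivalence. We first construct a sequence of templates that all reduce to a given target and whose polymorphisms come progressively closer to having amalgamation.

\begin{definition}\label{def:tower}
Let $(\rel A_0,\rel B_0)$ be a promise template. Its \emph{tower} is the sequence of templates $(\rel A_i,\rel B_i)$, with minions $\M_i=\Pol(\rel A_i,\rel B_i)$, defined as follows.

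Let $C$ be $A_i$ with one new element added. The structure $\rel A_{i+1}$ has domain $C$, the relations of $\rel A_i$, and a new relation $E_\pi=\{(x,\pi(x))\mid x\in C\}$ for every map $\pi\colon C\to C$. Let $\Gamma_i$ be the elementary functor that keeps all relations of this signature and adds, for all $\pi,\rho\colon C\to C$, the relation
\[
 S_{\pi,\rho}(x,y)\iff\exists z\,\bigl(E_\pi(x,z)\wedge E_\rho(y,z)\bigr).
\]
Let $\Omega_i$ be its right adjoint from Theorem~\ref{thm:dko}, and put
\[
 \rel D_i=\Gamma_i(\rel A_{i+1}),\qquad
 \rel B_{i+1}=\Omega_i\bigl(\rel F_{\M_i}(\rel D_i)\bigr).
\]
\end{definition}

The minors of any element of $\M_i([1])$ give a homomorphism $\rel D_i\to\rel F_{\M_i}(\rel D_i)$. Hence $\rel A_{i+1}\to\rel B_{i+1}$, as required of a template.

\begin{theorem}\label{thm:main}
Let $(\rel A,\rel B)$ be a promise template, and let $(\rel A_0,\rel B_0)$ be a non-trivial promise template. The following are equivalent.
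\begin{enumerate}
\item $\PCSP(\rel A,\rel B)$ reduces to $\PCSP(\rel A_0,\rel B_0)$ by a chain of left Pultr functors and elementary functors.
\item $\PCSP(\rel A,\rel B)$ reduces by adjunction to $\PCSP(\rel A_0,\rel B_0)$.
\item $\PCSP(\rel A,\rel B)$ reduces to $\PCSP(\rel A_0,\rel B_0)$ by a chain of left Pultr functors and guarded functors.
\item Every profinite minion with amalgamation that has a continuous homomorphism to $\Pol(\rel A_0,\rel B_0)$ has a continuous homomorphism to $\Pol(\rel A,\rel B)$.
\item Some minion $\M_i$ in the tower of $(\rel A_0,\rel B_0)$ has a homomorphism to $\Pol(\rel A,\rel B)$.
\end{enumerate}
\end{theorem}

The proof takes three lemmas. The first is a continuous counterpart of Theorem~\ref{thm:connected}.

\begin{lemma}\label{lem:continuous}
Let a guarded functor $\Gamma$ reduce $\PCSP(\rel A,\rel B)$ to $\PCSP(\rel A',\rel B')$. Let $\N$ be a profinite minion with amalgamation, and let $\xi\colon\N\to\Pol(\rel A',\rel B')$ be a continuous homomorphism. Then $\N$ has a continuous homomorphism to $\Pol(\rel A,\rel B)$.
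\end{lemma}

\begin{proof}
Let $m$ bound the number of nodes of $\rel P$ and of each $\rel Q_R$. Consider finite partitions $\mathcal V$ of $\N(A)$ and $\mathcal W$ of $\N([1])$ into clopen sets. Call an assignment $(f_z)$ \emph{$(\mathcal V,\mathcal W)$-exact} if
\begin{itemize}
\item $f_t^{p_i}$ and $f_v$ lie in the same part of $\mathcal V$ whenever $v$ is the $i$-th entry of $t$, and
\item the unary minors of all $f_z$ lie in one part of $\mathcal W$.
\end{itemize}

\begin{claim}\label{claim:exact}
The partitions can be chosen so that the following holds. For every $(\mathcal V,\mathcal W)$-exact assignment $(f_z)$ on a forest with at most $m$ nodes, there is an exact assignment $(f'_z)$ with a common unary minor such that $\xi(f'_z)=\xi(f_z)$ for all $z$.
\end{claim}

To prove the claim, fix a forest and prescribe the values $\xi(f_z)$. Up to isomorphism, there are finitely many such choices. For each pair of partitions, the $(\mathcal V,\mathcal W)$-exact assignments with the prescribed values form a closed subset of the compact space $\prod_z\N(A_z)$. These subsets decrease under refinement. Since clopen sets separate points, their intersection consists of the exact assignments with the prescribed values and a common unary minor. If the intersection is empty, then one of the subsets is empty, and we record the corresponding partitions. A common refinement of the finitely many recorded partitions proves the claim.

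Fix $W\in\mathcal W$, and let $\N_W$ be the subminion of elements whose unary minor lies in $W$. Let $\rel X$ be the finite quotient of $\rel F_{\N_W}(\rel A)$ by the partition $\mathcal V$. Choosing a representative for each vertex of $\rel X$ and a witness for each edge gives a $(\mathcal V,\mathcal W)$-exact assignment. Take $\rel Y\to\rel X$ of girth greater than $m$ from Theorem~\ref{thm:sparse}, and let $(f_z)$ be the assignment pulled back to $\rel Y$.

Fix $\alpha\colon\Gamma(\rel A)\to\rel A'$. For $p\colon\rel P\to\rel Y$, let $z(p)$ be the image of the edge of $\rel P$, or of its only vertex if it has no edge. Then $A_{z(p)}$ can be identified with $\hom(\rel P,\rel A)$, so $\alpha$ is a valid argument of the polymorphism $\xi(f_{z(p)})$. Define
\[
 c(p)=\xi(f_{z(p)})(\alpha).
\]
Let $q\colon\rel Q_R\to\rel Y$. The images of the nodes of $\rel Q_R$ form a forest with at most $m$ nodes. Denote its node set by $U$. Apply Claim~\ref{claim:exact} to this forest, and let $g\in\N(H(U))$ be the element that Lemma~\ref{lem:forest} gives for $(f'_z)$. Then
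\[
 c(q\epsilon_i)=\xi(f'_{z(q\epsilon_i)})(\alpha)
 =\xi(g)\bigl(\lambda\mapsto\alpha(\lambda q\epsilon_i)\bigr).
\]
As in the proof of Theorem~\ref{thm:connected}, these values form an $R$-edge of $\rel B'$. Hence $\Gamma(\rel Y)\to\rel B'$, so $\rel Y\to\rel B$ and $\rel X\to\rel B$.

Composing with the quotient map gives a continuous homomorphism $\rel F_{\N_W}(\rel A)\to\rel B$. The structure $\rel F_\N(\rel A)$ is the disjoint union of these finitely many clopen substructures, so Lemma~\ref{lem:free} completes the proof.
\end{proof}

The second lemma describes one step of the tower.

\begin{lemma}\label{lem:step}
Suppose that $(\rel A_i,\rel B_i)$ is non-trivial.
\begin{enumerate}
\item[(a)] The template $(\rel A_{i+1},\rel B_{i+1})$ is non-trivial, and its PCSP reduces to $\PCSP(\rel A_i,\rel B_i)$ by $\Gamma_i$ followed by a left Pultr functor.
\item[(b)] There is a homomorphism $\zeta_i\colon\M_{i+1}\to\M_i$ with the following property. Let $\pi\colon X\to Z$ and $\rho\colon Y\to Z$ be maps between sets of size at most $|A_{i+1}|$. If $f\in\M_{i+1}(X)$ and $g\in\M_{i+1}(Y)$ satisfy $f^\pi=g^\rho$, then $\zeta_i(f)$ and $\zeta_i(g)$ have an amalgam over $(\pi,\rho)$ in $\M_i$.
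\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=A_{i+1}$ and $\rel F=\rel F_{\M_i}(\rel D_i)$. Note that
\begin{equation}\label{eq:pullback}
 S_{\pi,\rho}^{\rel D_i}=\{(x,y)\in C^2\mid\pi(x)=\rho(y)\}.
\end{equation}

(a) If $\pi$ and $\rho$ are distinct constant maps, then $S_{\pi,\rho}$ is empty in $\rel D_i$ and hence in $\rel F$. Since $\Gamma_i$ sends the loop to the loop, the loop does not map to $\rel B_{i+1}=\Omega_i(\rel F)$. By adjunction, $\Gamma_i$ reduces $\PCSP(\rel A_{i+1},\rel B_{i+1})$ to $\PCSP(\rel D_i,\rel F)$. Lemmas~\ref{lem:free} and~\ref{lem:gadget} reduce the latter to $\PCSP(\rel A_i,\rel B_i)$.

(b) Adjunction gives a homomorphism $c\colon\Gamma_i(\rel B_{i+1})\to\rel F$, which is a map $B_{i+1}\to\M_i(C)$. Fix a map $e\colon C\to A_i$ that is the identity on $A_i$. Evaluation at the tuple $e$ is a map $\M_i(C)\to B_i$. It preserves the relations in the signature of $\rel A_i$, since $h^{p_j}(e)=h(p_j)$ for $h\in\M_i(R^{\rel A_i})$. Therefore
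\[
 \zeta_i(f)(a)=c(f(a))(e),\qquad f\in\M_{i+1}(X),\ a\in A_i^X,
\]
defines a polymorphism $\zeta_i(f)$, and $\zeta_i$ commutes with minors.

We first treat the case $X=Y=Z=C$. For each $a\in C^C$, the pair $(\mathrm{id}_C,a)$ is an $E_a$-edge of $\rel A_{i+1}^C$. The $E_a$-edges of $\rel F$ are the pairs $(h,h^a)$, so $c(f(a))=c(f(\mathrm{id}_C))^a$. Evaluating at $e$, for $a\in A_i^C$, gives
\[
 \zeta_i(f)=c(f(\mathrm{id}_C)),
\]
and the same holds for $g$.

If $f^\pi=g^\rho$, then $f(\pi)=g(\rho)$. This common value witnesses that $(f(\mathrm{id}_C),g(\mathrm{id}_C))$ is an $S_{\pi,\rho}$-edge of $\Gamma_i(\rel B_{i+1})$. Hence $(\zeta_i(f),\zeta_i(g))$ is an $S_{\pi,\rho}$-edge of $\rel F$. By~\eqref{eq:pullback}, a witness of this edge is an amalgam.

In general, choose surjections $s\colon C\to X$ and $s'\colon C\to Y$ with sections $t$ and $t'$, and an injection $j\colon Z\to C$. Apply the special case to $f^t$ and $g^{t'}$ over $(j\pi s,j\rho s')$. The minor of the resulting amalgam under $s\times s'$ is an amalgam of $\zeta_i(f)$ and $\zeta_i(g)$.
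\end{proof}

The last lemma passes to the limit of the tower.

\begin{lemma}\label{lem:limit}
Let $(\rel A_0,\rel B_0)$ be non-trivial, and define
\[
 \M_\infty(X)=\Bigl\{(f_i)\in\prod_{i\ge0}\M_i(X)\Bigm|\zeta_i(f_{i+1})=f_i\text{ for all }i\Bigr\}.
\]
Then $\M_\infty$ is a profinite minion with amalgamation. It has a continuous homomorphism to $\Pol(\rel A,\rel B)$ if and only if some $\M_i$ has a homomorphism to $\Pol(\rel A,\rel B)$.
\end{lemma}

\begin{proof}
Each $\M_\infty(X)$ is an inverse limit of non-empty finite sets, so it is a non-empty profinite space. Minors are taken coordinatewise and are continuous.

Suppose that $f^\pi=g^\rho$ in $\M_\infty$. Since $|A_i|$ tends to infinity, Lemma~\ref{lem:step} shows that $f_i$ and $g_i$ have an amalgam for all large $i$. The sets of amalgams are finite, and the maps $\zeta_i$ send amalgams to amalgams. K\H{o}nig's lemma gives an amalgam of $f$ and $g$.

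A homomorphism from $\M_i$ can be composed with the continuous projection $\M_\infty\to\M_i$. Conversely, let $h\colon\rel F_{\M_\infty}(\rel A)\to\rel B$ be continuous. By compactness, there is an $i$ such that $h(f)$ depends only on $f_i$. So $h$ induces a homomorphism $\rel F_{\mathscr L}(\rel A)\to\rel B$, where $\mathscr L$ is the image of $\M_\infty$ in $\M_i$.

For a fixed $X$, the images of $\M_j(X)$ in the finite set $\M_i(X)$ decrease with $j$. By K\H{o}nig's lemma, they are eventually equal to $\mathscr L(X)$. Choose $j$ for which this holds for $X=A$ and for every non-empty $X=R^{\rel A}$. Then $\rel F_{\M_j}(\rel A)\to\rel F_{\mathscr L}(\rel A)\to\rel B$, and Lemma~\ref{lem:free} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold by definition. Lemmas~\ref{lem:gadget} and~\ref{lem:continuous} give (3)$\Rightarrow$(4). Applying (4) to $\M_\infty$ gives (5) by Lemma~\ref{lem:limit}. Finally, assume (5). All templates in the tower are non-trivial by Lemma~\ref{lem:step}(a). So Lemma~\ref{lem:gadget} reduces $\PCSP(\rel A,\rel B)$ to $\PCSP(\rel A_i,\rel B_i)$, and $i$ applications of Lemma~\ref{lem:step}(a) give (1).
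\end{proof}

\subsection{Example: Two candidate solutions}

Adjunctions are strictly stronger than gadgets even when the source is a CSP without a promise. Let $T=\{(1,0,0),(0,1,0),(0,0,1)\}$ and $\rel T=(\{0,1\};T)$. The polymorphisms of $(\rel T,\rel T)$ are the projections. Let $\rel A=(\{0,1\};T\times T)$. Let $\rel B$ have domain $\{0,1\}^2$, with a 6-tuple related if its first coordinates or its second coordinates form a tuple of $T\times T$.

The guarded functor that defines $T\times T$ from $T$ reduces $\PCSP(\rel T,\rel T)$ to $\PCSP(\rel A,\rel B)$. Indeed, if each of two Boolean assignments violates some edge, then the concatenation of these two edges is satisfied by neither. By Theorem~\ref{thm:main}, there is also a reduction by adjunction.

No gadget gives this reduction. Otherwise there would be a homomorphism $\eta$ from $\Pol(\rel A,\rel B)$ to the projections. Any pair of Boolean functions that includes a projection is a polymorphism. Let $g=(x_1,x_2)$. By symmetry we may assume that $\eta(g)=1$. Let $h=(x_1\oplus x_2\oplus x_3,\,x_3)$. The maps $[3]\to[2]$ with values $(1,2,2)$ and $(2,1,2)$ both send $h$ to $g$. The first forces $\eta(h)=1$ and the second forces $\eta(h)=2$, a contradiction.

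\section{Templates of bounded essential arity}\label{sec:bounded}

We now use the characterisation to show that the obstruction of Corollary~\ref{cor:groups} is the only one for a standard class of hard problems. For $t\in\N([1])$, let $\N_t$ be the subminion of elements with unary minor $t$. If $\N$ is profinite and has amalgamation, then so does $\N_t$. These subminions can be handled separately.

\begin{lemma}\label{lem:fibres}
Let $\N$ be profinite. If every $\N_t$ has a continuous homomorphism to $\Pol(\rel A,\rel B)$, then so does $\N$.
\end{lemma}

\begin{proof}
Fix $t$ and a continuous homomorphism $\rel F_{\N_t}(\rel A)\to\rel B$. Its domain is closed in the profinite space $\N(A)$, so it extends to a continuous map $h_t\colon\N(A)\to B$. For each $R$, the elements of $\N(R^{\rel A})$ whose edges are not preserved by $h_t$ form a closed set. The unary minors of all these elements form a closed set that avoids $t$. Thus $h_t$ preserves all edges whose unary minor lies in some clopen neighbourhood of $t$.

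Choose finitely many of these neighbourhoods that cover $\N([1])$, and make them disjoint. Use the corresponding map $h_t$ over each part, and apply Lemma~\ref{lem:free}.
\end{proof}

Let $\Ess(f)$ be the set of coordinates on which a function $f$ depends. Then $\Ess(f^\pi)\subseteq\pi(\Ess(f))$. A template has \emph{bounded essential arity} if $|\Ess(f)|$ is bounded over its polymorphisms. A \emph{symmetry} of $f$ is a permutation $\sigma$ of its coordinates with $f^\sigma=f$.

\begin{theorem}\label{thm:bounded}
For a promise template $(\rel A,\rel B)$ of bounded essential arity, the following are equivalent.
\begin{enumerate}
\item Every finite promise CSP reduces by adjunction to $\PCSP(\rel A,\rel B)$.
\item A chain of left Pultr functors and connected central Pultr functors reduces 3-colouring to $\PCSP(\rel A,\rel B)$.
\item Every polymorphism of $(\rel A,\rel B)$ has a coordinate fixed by all its symmetries.
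\end{enumerate}
\end{theorem}

\begin{proof}
The functors in Theorem~\ref{thm:dko} are connected, so (1) implies (2). Corollary~\ref{cor:groups}, applied to the group of symmetries of a polymorphism, shows that (2) implies (3).

Assume (3). There is no constant polymorphism, since a constant binary function violates (3). In particular, the template is non-trivial. Let $\N$ be a profinite minion with amalgamation and $|\N([1])|=1$, and let $\xi\colon\N\to\Pol(\rel A,\rel B)$ be a continuous homomorphism. By Theorem~\ref{thm:main} and Lemma~\ref{lem:fibres}, it suffices to map $\N$ continuously to the projections.

Let $d\ge1$ be the maximum of $|\Ess(\xi(f))|$ over the elements $f$ of $\N$. Take an element attaining it, and form its minor under a retraction onto the essential coordinates. This gives $e\in\N(O)$ with $|O|=d$ and $\Ess(\xi(e))=O$. Choose $o\in O$ fixed by all symmetries of $\xi(e)$.

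For $g\in\N(Y)$, call $h\in\N(O\times Y)$ a \emph{coupling} for $g$ if its two projections are $e$ and $g$. Couplings exist, by amalgamation over $[1]$. The set $\Ess(\xi(h))$ has at most $d$ elements and projects onto $O$. It is therefore the graph of a map $\phi_h\colon O\to Y$.

We claim that $\phi_h(o)$ depends only on $g$. Let $h_1$ and $h_2$ be couplings for $g$, and let $k\in\N(O\times Y\times O)$ be their amalgam over $Y$. The set $\Ess(\xi(k))$ has at most $d$ elements, and its two projections to $O\times Y$ contain the graphs of $\phi_{h_1}$ and $\phi_{h_2}$. So it is the image of a map
\[
 \iota(i)=\bigl(i,\phi_{h_1}(i),\sigma(i)\bigr),\qquad i\in O,
\]
where $\sigma$ is a permutation of $O$ and $\phi_{h_1}=\phi_{h_2}\sigma$. Write $\xi(k)=F^\iota$. Projecting to the first factor gives $F=\xi(e)$, and projecting to the third gives $F^\sigma=\xi(e)$. Thus $\sigma$ is a symmetry of $\xi(e)$. Hence $\sigma(o)=o$ and $\phi_{h_1}(o)=\phi_{h_2}(o)$, as claimed.

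Define $\eta(g)=\phi_h(o)$. For $\pi\colon Y\to Z$, the element $h^{\mathrm{id}\times\pi}$ is a coupling for $g^\pi$, and its associated map is $\pi\phi_h$. So $\eta(g^\pi)=\pi(\eta(g))$.

Finally, $\eta^{-1}(y)$ is the image in $\N(Y)$ of the compact set of all $h\in\N(O\times Y)$ that have first projection $e$ and satisfy $(o,y)\in\Ess(\xi(h))$. The sets $\eta^{-1}(y)$ are therefore closed. They form a finite partition of $\N(Y)$, so $\eta$ is continuous.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} describes all reductions that can be assembled from gadgets and the functors of \cite{DKO24}. They go beyond gadgets, and they include every reduction by a primitive positive definition. They cannot remove a symmetry of the polymorphisms of the target. A derivation of the hardness of approximate colouring from 3-colouring by a chain of Pultr functors must therefore use a disconnected central functor.

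Two questions remain. First, for connected functors that are not guarded, we have proved only the necessary condition of Theorem~\ref{thm:connected}. Can their reductions always be replaced by reductions by adjunction? By Theorem~\ref{thm:main}, this amounts to extending Lemma~\ref{lem:continuous} to them. Second, the tower is computable, and Lemma~\ref{lem:free} makes condition (5) of Theorem~\ref{thm:main} decidable for each fixed $i$. So reducibility by adjunction is semi-decidable. Is it decidable, as reducibility by gadgets is?

\end{document}
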